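# Highest weight processes on parabolic subgroups, Θ-positivity and Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhaibi proved that the highest weight of a particular hypoelliptic Brownian motion on the Borel subgroup of a split group is a Markov process. We determine all Brownian motions with this property, among the left-invariant diffusions satisfying Hörmander's condition on self-opposite parabolic subgroups of real semisimple groups. They exist exactly when the group is Θ-positive in the sense of Guichard and Wienhard. In every case the generator of the highest weight is a Doob transform of a non-abelian Toda Hamiltonian, and the conditional law of the Brownian motion is given by a superpotential.

**Keywords.** Geometric crystals, Pitman's theorem, Matsumoto–Yor process, Θ-positivity, Whittaker functions, Toda Hamiltonian.

## 1. Introduction

A function of a Markov process is seldom Markov, and many of the exceptions come from representation theory. The model case is Pitman's $2M-X$ theorem [Pi], which Biane, Bougerol and O'Connell [BBO] extended to all Weyl groups through Littelmann paths. Matsumoto and Yor [MY] found an exponential version of it, and O'Connell [O1] generalized their result to $GL_n$. Chhaibi [C1, C2] then treated all root systems. He showed that a certain Brownian motion on the real Borel subgroup has a Markovian highest weight, in the sense of the geometric crystals of Berenstein and Kazhdan [BK].

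A second line of work replaces scalars by matrices. It starts with Rider and Valkó [RV], with related results in [Bo, O2]. Its most general statement is due to Chhaibi and Defosseux [CD], who treat isotropic Brownian motions attached to any symmetric cone. In the opposite direction, Matsumoto and Ogura [MO] showed that $cM-X$ is Markov only for $c=0,1,2$.

The processes in both lines of work can be described as highest weights of Brownian motions on parabolic subgroups. We answer the following question: *for which parabolic subgroups, and which Brownian motions on them, is the highest weight a Markov process?*

**New Pitman-type theorems.** We prove the Markov property for every Θ-positive structure of [GW]. Besides the split groups of [C1] and the tube type groups underlying [RV, CD], this covers $SO(p,q)$ for $3\le p<q$ and four exceptional groups. In tube type we also find anisotropic examples. The proof is uniform and does not use parametrizations of crystals.

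**The converse.** There are no other examples. We allow any covariance and any drift satisfying Hörmander's condition, and we show that the Markov property alone forces Θ-positivity. For a split simple group and its Borel subgroup, Chhaibi's process is the only example, up to conjugation and a linear time change.

The thesis [C1] also gives a spectral formula for the one-time marginals in the split case. We do not extend that formula.

## 2. Preliminaries

### 2.1. On parabolic subgroups

Let $G$ be a connected real semisimple Lie group with finite centre, and let $\langle\cdot,\cdot\rangle$ be a positive multiple of the Killing form of $\mathfrak g$. Fix a Cartan involution $X\mapsto -X^T$. Put $|X|^2=\langle X,X^T\rangle$, and let $\|g\|=\|g^{-1}\|$ be the operator norm of $\mathrm{Ad}(g)$.

Let $\mathfrak a$ be a Cartan subspace, with centralizer $\mathfrak a\oplus\mathfrak m$, restricted root spaces $\mathfrak g_\beta$ and simple roots $\Delta$. Let $H_\beta\in\mathfrak a$ be dual to $\beta$. The form is negative definite on $\mathfrak m$. For non-zero $v\in\mathfrak g_\beta$ and $y\in\mathfrak g_{-\beta}$,
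$$0\ne[v,y]\in\langle v,y\rangle H_\beta+\mathfrak m,\qquad [v,v^T]=|v|^2H_\beta .\tag{2.1}$$

Fix $\Theta\subset\Delta$ meeting every simple factor of $G$. Define $h\in\mathfrak a$ by $\alpha(h)=1$ on $\Theta$ and $\alpha(h)=0$ on $\Delta\setminus\Theta$. The eigenspaces $\mathfrak g(k)$ of $\mathrm{ad}\,h$ grade $\mathfrak g$. Set
$$\mathfrak n=\bigoplus_{k<0}\mathfrak g(k),\qquad \mathfrak l=\mathfrak g(0),\qquad \mathfrak u=\bigoplus_{k>0}\mathfrak g(k),\qquad \mathfrak p=\mathfrak n\oplus\mathfrak l .$$
The corresponding connected groups are $N$, $L$, $U$ and $P=NL$. Let $\tilde L$ be the full centralizer of $h$ and $\tilde P=N\tilde L$. We write $\mathfrak l=\mathfrak k_L\oplus\mathfrak s_L$ for the Cartan decomposition, and $\mathfrak n_L$ for the sum of the negative root spaces in $\mathfrak l$.

Let $\mathfrak z$ be the intersection of $\mathfrak a$ with the centre of $\mathfrak l$. The roots in $\Theta$ form a basis of $\mathfrak z^*$. For $\zeta\in\mathfrak z$, let $\ell\mapsto\ell^\zeta$ be the positive character of $L$ with differential $\langle\zeta,\cdot\rangle$.

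For a root $\beta$ of non-zero degree, let $\mathfrak u_\beta$ be the $\mathfrak z$-weight space containing $\mathfrak g_\beta$. It is an irreducible $\mathfrak l$-module. The spaces $\mathfrak g(\pm1)=\bigoplus_{\alpha\in\Theta}\mathfrak u_{\pm\alpha}$ generate $\mathfrak u$ and $\mathfrak n$ respectively, and each $\alpha\in\Theta$ is the lowest weight of $\mathfrak u_\alpha$. These facts are classical; see [GW, §2].

### 2.2. On the Bruhat decomposition

Throughout, $P$ is self-opposite: there is $\bar w\in G$ with $\mathrm{Ad}(\bar w)h=-h$. An element of the open cell $\Omega=U\bar w\tilde LU$ is uniquely written as
$$x=z\,\bar w\,\lambda\,u,\qquad z,u\in U,\quad \lambda\in\tilde L .$$
Its *highest weight* is $\mathrm{hw}(x)=\lambda$. Changing $\bar w$ multiplies $\mathrm{hw}$ on the left by a constant.

Put $\mathcal O=U\cap\tilde P\bar w\tilde P$. The set $\tilde P\cap\Omega$ has full measure in $\tilde P$, and both $(z,\lambda)$ and $(u,\lambda)$ map it diffeomorphically onto $\mathcal O\times\tilde L$. We write $x=b_\lambda(z)$, so that $b_\lambda(z)=b_1(z)\lambda$.

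Elements $Z\in\mathfrak p$ act as left-invariant vector fields. Since $ue^{sZ}=e^{s\mathrm{Ad}(u)Z}u$, the flow of $Z$ satisfies
$$z^{-1}\dot z=\mathrm{Ad}(\bar w\lambda)(\mathrm{Ad}(u)Z)_{\mathfrak n},\qquad \lambda^{-1}\dot\lambda=(\mathrm{Ad}(u)Z)_{\mathfrak l},\qquad \dot uu^{-1}=(\mathrm{Ad}(u)Z)_{\mathfrak u}.\tag{2.2}$$
Let $u^{(k)}$ be the component of $\log u$ in $\mathfrak g(k)$. A field $X\in\mathfrak l$ fixes $z$ and moves $u$ to $e^{-sX}ue^{sX}$. Hence
$$X\langle g,u^{(1)}\rangle=\langle[X,g],u^{(1)}\rangle,\qquad g\in\mathfrak g(-1).\tag{2.3}$$

### 2.3. On Θ-positivity

The group $G$ is *Θ-positive* if each $\mathfrak u_\alpha$, $\alpha\in\Theta$, contains a non-zero $L$-invariant closed convex cone $\mathcal C_\alpha$ containing no line. By [GW, Theorem 1.1], the simple cases are:

- split groups, with $\Theta=\Delta$;
- Hermitian groups of tube type, with $\Theta$ the long simple root;
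- groups locally isomorphic to $SO(p+1,p+k)$, $p,k>1$, with $\Theta$ the $p$ long simple roots;
- the real forms of $F_4,E_6,E_7,E_8$ with restricted root system $F_4$, with $\Theta$ the two long simple roots.

Put $\mathcal C=\bigoplus_\alpha\mathcal C_\alpha\subset\mathfrak g(1)$, with interior $\mathring{\mathcal C}$. Let $U_{\ge0}$ be the semigroup generated by the sets $\exp\mathcal C_\alpha$, and $U_{>0}$ its interior. Define $N_{\ge0}$ and $N_{>0}$ in the same way from $\mathcal C^T$.

**Theorem 2.1** (Guichard–Wienhard). *Suppose that $G$ is Θ-positive.*

*(a) The cone in $\mathfrak g(-1)$ dual to $\mathcal C$ is $\mathcal C^T$, and $L$ acts transitively on $\mathring{\mathcal C}$. There is $e_0\in\mathring{\mathcal C}$, with centralizer $\mathfrak k_L$ in $\mathfrak l$, such that $(e_0,2h,f_0=e_0^T)$ is an $\mathfrak{sl}_2$-triple.*

*(b) $U_{>0}$ is a connected component of $\mathcal O$, is invariant under conjugation by $L$, and has closure $U_{\ge0}$. Both $U_{>0}U_{\ge0}$ and $U_{\ge0}U_{>0}$ are contained in $U_{>0}$. The same holds for $N_{>0}$, with $N\cap\Omega$ in place of $\mathcal O$.*

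Part (a) restates the description of the $\mathring{\mathcal C}_\alpha$ as symmetric cones and the construction of the Θ-principal triple [GW, §§5–7]. Part (b) is [GW, Theorems 1.3 and 1.4].

Since $U_{\ge0}$ is closed, the product formula has the following consequence. If $v_t\in\mathcal C$ is continuous, the solutions of $\dot g=v_tg$ and $\dot g=gv_t$ started at $1$ stay in $U_{\ge0}$. The same holds in $N$.

### 2.4. On hypoelliptic Brownian motions

Take any $X_0,\dots,X_d\in\mathfrak p$ and independent real Brownian motions $W^i$. Consider the diffusion
$$dB_t=B_t\circ\Big(\sum_{i=1}^dX_i\,dW^i_t+X_0\,dt\Big),\qquad B_0=1,$$
with generator $\mathcal D=\frac12\sum_{i\ge1}X_i^2+X_0$. Our only assumption is Hörmander's condition:

**(H)** *The smallest subalgebra containing $X_1,\dots,X_d$ and stable under $\mathrm{ad}\,X_0$ is $\mathfrak p$.*

By [Hö], $B_t$ then has a density $p(t,x)$, smooth on $(0,\infty)\times P$. In particular
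$$\Lambda_t=\mathrm{hw}(B_t)$$
is almost surely defined for each $t>0$. Put $\mathcal F_t^\Lambda=\sigma(\Lambda_s,\,0<s\le t)$. The Markov property of $\Lambda$ always refers to this filtration, and we do not require time-homogeneity.

When $X_1,\dots,X_d\in\mathfrak l$, we write $X_0=\mu+f$ with $\mu\in\mathfrak l$ and $f\in\mathfrak n$, and we set
$$\mathcal D_L=\tfrac12\sum_{i\ge1}X_i^2+\mu,\qquad QY=\sum_{i\ge1}\langle X_i,Y\rangle X_i\quad(Y\in\mathfrak l).$$
The covariance $Q$ is symmetric for $\langle\cdot,\cdot\rangle$. Its image is the span of $X_1,\dots,X_d$, and
$$|QY|^2\le C\langle Y,QY\rangle.\tag{2.4}$$
In this situation (H) implies two facts: $X_1,\dots,X_d,\mu$ generate $\mathfrak l$, and each component $f_\alpha\in\mathfrak u_{-\alpha}$, $\alpha\in\Theta$, is non-zero.

## 3. Θ-positive crystals and their canonical measure

In this section $G$ is Θ-positive, and we take $\bar w\in e^{-e_0}e^{f_0}e^{-e_0}L$. By Theorem 2.1(a), $\mathrm{Ad}(\bar w)\mathcal C^T=-\mathcal C$. Define the *crystal* and its *weight map* by
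$$\mathcal B=N_{>0}L,\qquad \gamma(n\ell)=\ell .$$
Let $\mathcal B(\lambda)$ be the set of elements of $\mathcal B$ with highest weight $\lambda$.

**Lemma 3.1.** *We have $\mathcal B=N_{\ge0}L\cap\Omega$ and $\exp(\mathring{\mathcal C}^T)\subset\mathcal B$. The map $(z,\lambda)\mapsto b_\lambda(z)$ is a diffeomorphism from $U_{>0}\times L$ onto $\mathcal B$, and $u\in U_{>0}$ on $\mathcal B$.*

*Proof.* By Theorem 2.1(b), $\mathcal B$ is a connected component of $\tilde P\cap\Omega$ with closure $N_{\ge0}L$. This gives the first equality.

The element $e^{f_0}\in N_{\ge0}$ lies in $\Omega$, with $z=u=e^{e_0}$ and $\lambda\in L$. So it belongs to $\mathcal B$, as do its $L$-conjugates. Likewise $e^{e_0}\in U_{\ge0}\cap\mathcal O=U_{>0}$. The two diffeomorphisms of §2.2 therefore map the component $\mathcal B$ onto the component $U_{>0}\times L$. ∎

**Definition 3.2.** Fix $\eta\in\mathring{\mathcal C}^T$ and $\zeta\in\mathfrak z$. Let $\chi(u)=\langle\eta,u^{(1)}\rangle$, an additive character of $U$. Following [BK, Ri], the *superpotential* is
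$$\mathcal W(z\bar w\lambda u)=\chi(z)+\chi(u).$$
The *canonical measure* $m_\lambda$ on $\mathcal B(\lambda)$ is given in the coordinate $x=b_\lambda(z)$ by
$$m_\lambda(dx)=(\gamma(x)\lambda^{-1})^\zeta\,e^{-\mathcal W(x)}\,dz,$$
where $dz$ is Haar measure on $U$. Its total mass is the *Whittaker function* $\psi(\lambda)$. We put $\mathcal K(\lambda,\cdot)=m_\lambda/\psi(\lambda)$.

**Lemma 3.3.** *The sublevel sets of $\mathcal W$ in $\mathcal B(\lambda)$ are compact. The function $\psi$ is finite, positive and smooth, and $\mathcal K(\lambda,\cdot)$ is weakly continuous in $\lambda$.*

*Proof.* We have $|v|\le C\langle\eta,v\rangle$ on $\mathcal C$. So if $u=\prod e^{v_j}$ with $v_j\in\mathcal C$, then $\sum|v_j|\le C\chi(u)$. By nilpotency, $\|u\|\le C(1+\chi(u))^k$.

Thus $\|z\|$, $\|u\|$ and $\|x\|$ are polynomially bounded in terms of $\mathcal W$ on $\mathcal B(\lambda)$. Along any sequence in a sublevel set, $z$ and $u$ have limit points. The corresponding limit of $x$ lies in $N_{\ge0}L\cap\Omega=\mathcal B$. This proves compactness.

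Put $x_1=b_1(z)$. The density of $m_\lambda$ is
$$\gamma(x_1)^\zeta\exp\big(-\chi(z)-\langle\mathrm{Ad}(\lambda)\eta,u(x_1)^{(1)}\rangle\big).$$
For $\lambda$ in a compact set, this function and each of its $\lambda$-derivatives are bounded by $Ce^{-\varepsilon\mathcal W(x_1)}$. That bound is integrable in $z$, and dominated convergence applies. ∎

We record one equivariance property. Suppose that $a\in L$ fixes $\eta$, and put $\tilde a=\bar w^{-1}a\bar w$. Since $ax=(aza^{-1})\bar w(\tilde a\lambda)u$,
$$x\mapsto ax\ \text{ maps }\ \mathcal K(\lambda,\cdot)\ \text{ to }\ \mathcal K(\tilde a\lambda,\cdot).\tag{3.1}$$

## 4. Main results

### 4.1. When the highest weight is Markov

Call $\mathcal D$ *admissible* if $X_1,\dots,X_d\in\mathfrak l$, if $f\in\mathfrak g(-1)$, and if there are $\eta\in\mathfrak g(-1)$ and $\zeta\in\mathfrak z$ such that
$$[QY,\eta]=[Y,f]\quad\text{for all }Y\in\mathfrak l,\tag{A1}$$
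$$\tfrac12\sum_{i\ge1}[X_i,[X_i,\eta]]+[\mu,\eta]=[\zeta,f].\tag{A2}$$
By duality, (A1) is equivalent to $Q[v,\eta]=[v,f]$ for all $v\in\mathfrak g(1)$. The symmetry of $Q$ then gives $\langle[f,\eta],[v,v']\rangle=0$ for all $v,v'\in\mathfrak g(1)$. Hence
$$[f,\eta]=0.\tag{4.1}$$

**Theorem 4.1.** *Under (H), the process $\Lambda$ is Markov if and only if $\mathcal D$ is admissible. An admissible generator satisfying (H) exists if and only if $G$ is Θ-positive. For such a generator, the cones can be chosen so that $\eta\in\mathring{\mathcal C}^T$ and $f\in\mathcal C^T$.*

### 4.2. The generator and the conditional distribution

For an admissible $\mathcal D$, choose the cones as in Theorem 4.1 and $\bar w$ as in Section 3. Define the *Toda potential*
$$V(\lambda)=-\langle\eta,\mathrm{Ad}(\bar w\lambda)f\rangle\ge0 .$$

**Theorem 4.2.** *Let $\mathcal D$ be admissible and satisfy (H). Almost surely $B_t\in\mathcal B$ for all $t>0$. The process $\Lambda$ is a diffusion on $L$ with generator*
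$$\psi^{-1}(\mathcal D_L-V)\psi=\mathcal D_L+\sum_{i\ge1}(X_i\log\psi)X_i .$$
*For each $t>0$, the conditional law of $B_t$ given $\mathcal F^\Lambda_t$ is $\mathcal K(\Lambda_t,\cdot)$.*

### 4.3. Examples

**Example 4.3 (isotropic motions).** Let $G$ be Θ-positive. Take $f=\eta=f_0$ and $\mu\in\mathfrak z+\mathfrak k_L$. Let the $X_i$ consist of an orthonormal basis of $\mathfrak s_L$ and any finite family in $\mathfrak k_L$.

Since $\mathfrak k_L$ kills $f_0$, we have $[\mathfrak g(1),f_0]\subset\mathfrak s_L$, where $Q$ is the identity. This gives (A1). For the same reason, $\sum(\mathrm{ad}X_i)^2$ acts on $f_0$ as the Casimir element of $\mathfrak l$. That element is self-adjoint, hence scalar on each $\mathfrak u_{-\alpha}$. This gives (A2), and every $\zeta$ occurs as $\mu$ ranges over $\mathfrak z$.

The ideal of $\mathfrak l$ complementary to $\mathfrak s_L+[\mathfrak s_L,\mathfrak s_L]$ kills $f_0$ and $e_0$. It therefore kills $\mathfrak g(\pm1)$ and is zero. So (H) holds. After conjugation by $L$, the vector $f=\eta$ can be any point of $\mathring{\mathcal C}^T$.

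**Example 4.4 (split groups).** Take $f=\eta=\sum_\alpha\frac12\langle\alpha,\alpha\rangle f_\alpha$, where the $f_\alpha$ now denote Chevalley generators, and take $\bar w=\bar w_0$. Then $\zeta=\mu-\rho$ and $V(e^x)=\sum_\alpha\frac12\langle\alpha,\alpha\rangle e^{-\alpha(x)}$. Haar measure on $U$ is $(\gamma\lambda^{-1})^\rho$ times the toric measure of [C1]. Theorem 4.2 therefore gives Chhaibi's Markov property and his conditional law.

**Example 4.5 (orthogonal groups).** For $SO_0(p+1,p+k)$ we have $L\cong\mathbb R^p\times SO_0(1,k)$ and $\mathfrak u_{\alpha_p}\cong\mathbb R^{1,k}$. In Example 4.3, with $\bar w=e^{-e_0}e^{f_0}e^{-e_0}$, the potential is
$$V(x,g)=\sum_{i<p}a_ie^{x_{i+1}-x_i}+a_pe^{-x_p}\cosh d(o,g\cdot o),\qquad a_i>0,$$
where $d$ is the distance in $k$-dimensional hyperbolic space. This is a Toda chain whose last particle is coupled to a hyperbolic Brownian motion.

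**Example 4.6 (anisotropic matrices).** Let $\Sigma$ be a positive definite $r\times r$ matrix, let $s\in\mathbb R$, and let $W$ be a matrix of independent Brownian motions. Solve the Itô equation $dM=M(\Sigma^{1/2}dW+s\Sigma\,dt)$ with $M_0=I$. Then
$$M_t^{-1}\int_0^tM_v\Sigma M_v^T\,dv$$
is a Markov process. The case $\Sigma=I$ is that of [RV].

Indeed, take $G=Sp_{2r}(\mathbb R)$, $\mathfrak l=\mathfrak{gl}_r$ with the trace form, $f=\Sigma$ and $\eta=I$. The action on $\mathfrak g(-1)$ is $[Y,S]=YS+SY^T$, and $QY=\Sigma Y^T$. So (A1) holds. The left side of (A2) is $(r+2s)\Sigma$, a multiple of $f$. The highest weight is the lower left block of $B_t$, which is the transpose of the displayed matrix.

**Example 4.7 (complex groups).** No complex group is Θ-positive. For instance, $e^{W_t}\int_0^te^{-2W_s}ds$ is not Markov when $W$ is a Brownian motion in $\mathbb C$, whatever its drift and non-degenerate covariance.

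**Corollary 4.8.** *Let $G$ be simple and $|\Theta|\ge2$. If (H) holds and $\Lambda$ is Markov, then $\mathcal D$ is one of the generators of Example 4.3, up to conjugation by $L$ and a positive factor.*

*Proof.* After conjugation, $\eta=f_0$. In the list of §2.3, $\Theta$ is connected in the Dynkin diagram, and at most one $\mathfrak u_\alpha$ has dimension greater than one.

Let $\alpha,\beta\in\Theta$ be adjacent with $\dim\mathfrak u_\beta=1$, and write $f_\beta=s\eta_\beta$. By (4.1), $[f_\alpha-s\eta_\alpha,\eta_\beta]=0$. The element $H_\beta\in\mathfrak z$ acts on $\mathfrak u_{-\alpha}$ by a positive scalar, so $\mathrm{ad}\,\eta_\beta$ is injective there. By connectedness, $f=s\eta$ for a single $s>0$. Rescale so that $s=1$.

Now (A1) says that $Q$ is the identity on $[\mathfrak g(1),f_0]=\mathfrak k_L^\perp=\mathfrak s_L$. So $Q$ preserves $\mathfrak k_L$. Finally (A2) gives $[\mu,f_0]\in[\mathfrak z,f_0]$, that is, $\mu\in\mathfrak z+\mathfrak k_L$. ∎

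### 4.4. Plan of the proofs

Sections 5 and 6 prove Theorem 4.2, assuming that $\eta\in\mathring{\mathcal C}^T$ and $f\in\mathcal C^T$. As in [MY, BO, C1], we use a change of measure. The main observation is that, given the path of the highest weight, the coordinate $z$ moves by a translation of $U$. The passage to the initial point $1$ uses Laplace's method, as in [O1, C1].

Section 7 shows that admissibility implies positivity. Section 8 shows that the Markov property implies admissibility. It uses an algebra of operators modelled on the estimation algebras of filtering theory [Br].

## 5. The Whittaker process from a finite starting point

In this section and the next, $\mathcal D$ is admissible and satisfies (H), with $\eta\in\mathring{\mathcal C}^T$ and $f\in\mathcal C^T$.

Write $B_t=N_tA_t$ with $N_t\in N$ and $A_t\in L$. Then $\dot N_t=N_t\,\mathrm{Ad}(A_t)f$, so $N_t\in N_{\ge0}$. By Theorem 2.1(b), $x_0B_t\in\mathcal B$ for all $t$ whenever $x_0\in\mathcal B$.

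Let $\mathbb P^L_\lambda$ be the law of the diffusion on $L$ with generator $\mathcal D_L$ started at $\lambda$. We write $(\lambda_s)$ for the canonical process.

**Proposition 5.1.** *For $\lambda\in L$, $t\ge0$ and non-negative measurable $F$ and $\varphi$,*
$$\int m_\lambda(dx_0)\,\mathbb E\big[F\big((\mathrm{hw}(x_0B_s))_{s\le t}\big)\,\varphi(x_0B_t)\big]=\mathbb E^L_\lambda\Big[F\big((\lambda_s)_{s\le t}\big)\,e^{-\int_0^tV(\lambda_s)ds}\,m_{\lambda_t}(\varphi)\Big].\tag{5.1}$$

*Proof.* **Step 1: an exponential martingale.** On $\mathcal B$ define
$$S=\log(\gamma\lambda^{-1})^\zeta-\chi(u),\qquad \xi=[u^{(1)},\eta]\in\mathfrak l .$$
The function $\gamma\lambda^{-1}$ depends only on $z$. So (2.3) gives $XS=\langle X,\xi\rangle$ for $X\in\mathfrak l$. By (2.3) and (A2),
$$\mathcal D_LS=-\langle[\zeta,f],u^{(1)}\rangle .$$
Along the field $f$, the weight $\gamma$ is constant. By (2.2) and (A1),
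$$\lambda^{-1}\dot\lambda=[u^{(1)},f]=Q\xi,\qquad \dot u^{(1)}=[u^{(2)},f]+\tfrac12[u^{(1)},[u^{(1)},f]].$$
The term $[u^{(2)},f]$ is orthogonal to $\eta$, by (4.1). Hence $fS=\langle[\zeta,f],u^{(1)}\rangle+\frac12\langle\xi,Q\xi\rangle$, and so $\mathcal DS=\frac12\langle\xi,Q\xi\rangle$.

Fix $x_0=b_\lambda(z_0)\in\mathcal B$ and put $x_t=x_0B_t$. Itô's formula gives
$$e^{S(x_0)-S(x_t)}=\exp\Big(-\sum_i\int_0^t\langle X_i,\xi_s\rangle\,dW^i_s-\frac12\sum_i\int_0^t\langle X_i,\xi_s\rangle^2ds\Big).\tag{5.2}$$
The highest weight $\lambda_t=\mathrm{hw}(x_t)$ solves
$$d\lambda_t=\lambda_t\circ\Big(\sum_iX_i\,d\tilde W^i_t+\mu\,dt\Big),\qquad \tilde W^i_t=W^i_t+\int_0^t\langle X_i,\xi_s\rangle\,ds.\tag{5.3}$$

**Step 2: the motion of $z$.** For any continuous path $(\lambda_s)$ in $L$, define $g_s\in U$ by
$$\dot g_sg_s^{-1}=-\mathrm{Ad}(\bar w\lambda_s)f\in\mathcal C,\qquad g_0=1 .$$
Then $g_tg_s^{-1}\in U_{\ge0}$ for $s\le t$, and $\chi(g_t)=\int_0^tV(\lambda_s)ds$. Put $z_s=z_0g_s^{-1}$.

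By (2.2), the process of Step 1 satisfies $x_s=b_{\lambda_s}(z_s)$. We use this formula to define $x_s$ on the canonical space, up to the exit time $\sigma$ of $z_s$ from $U_{>0}$. Since $z_s=z_t\,g_tg_s^{-1}$, Theorem 2.1(b) gives
$$z_0\in U_{>0}\ \text{ and }\ \sigma>t\quad\Longleftrightarrow\quad z_t\in U_{>0}.\tag{5.4}$$

**Step 3: change of measure.** Let $\sigma_n$ be the exit times of $x_s$ from an exhaustion of $\mathcal B$ by relatively compact open sets. Before $\sigma_n$, the process $\xi$ is bounded. Apply Girsanov's theorem to (5.2), and use pathwise uniqueness in (5.3). We find that the law of $\mathrm{hw}(x_0B)$ stopped at $t\wedge\sigma_n$ has density $e^{S(x_{t\wedge\sigma_n})-S(x_0)}$ with respect to $\mathbb P^L_\lambda$.

Restrict to $\{\sigma_n>t\}$ and let $n\to\infty$. Since $x_0B$ never leaves $\mathcal B$, monotone convergence gives
$$\mathbb E[F\,\varphi(x_0B_t)]=\mathbb E^L_\lambda\big[F\,\varphi(x_t)\,e^{S(x_t)-S(x_0)};\ \sigma>t\big].$$
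Integrate against $m_\lambda(dx_0)=e^{S(x_0)-\chi(z_0)}dz_0$. For each fixed path, substitute $z=z_0g_t^{-1}$. This substitution preserves Haar measure, and $\chi(z_0)=\chi(z)+\int_0^tV$. By (5.4), the new domain of integration is exactly $U_{>0}$. This proves (5.1). ∎

Taking $F=\varphi=1$ and using the Markov property under $\mathbb P^L_\lambda$, we see that $\psi(\lambda_t)e^{-\int_0^tV}$ is a martingale. In particular $(\mathcal D_L-V)\psi=0$.

Let $x_0\sim\mathcal K(\lambda,\cdot)$ be independent of $B$. Formula (5.1) then has two consequences:

- The process $\mathrm{hw}(x_0B_t)$ is the diffusion with generator $\psi^{-1}(\mathcal D_L-V)\psi$ started at $\lambda$.
- Given its past up to time $t$, the law of $x_0B_t$ is $\mathcal K(\mathrm{hw}(x_0B_t),\cdot)$.

## 6. Measure concentration and entrance from the identity

For fixed $t>0$, condition (H) gives $B_t\in N_{\ge0}L\cap\Omega=\mathcal B$ almost surely. The process cannot leave $\mathcal B$. So almost surely $B_t\in\mathcal B$ for all $t>0$.

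Call a law *filtering* for $B$ if the following holds when $x_0$ has that law and is independent of $B$: for every $t>0$, the conditional law of $x_0B_t$ given $(\mathrm{hw}(x_0B_s))_{0<s\le t}$ is $\mathcal K(\mathrm{hw}(x_0B_t),\cdot)$.

Each $\mathcal K(\lambda,\cdot)$ is filtering. So is any weak limit of such laws that is carried by $L$. Indeed, the property can be tested with bounded continuous functions at finitely many positive times, $\mathrm{hw}$ is continuous on the open set $\mathcal B=L\mathcal B$, and $\mathcal K$ is weakly continuous.

**Lemma 6.1.** *There are $\lambda_n\in L$ such that $\mathcal K(\lambda_n,\cdot)$ converges weakly to the Dirac mass at $1$.*

*Proof.* Write $s^h=\exp(h\log s)$. If $x\sim\mathcal K(s^{2h},\cdot)$, then $x'=s^hxs^{-h}$ belongs to $\mathcal B(1)$. Its law is proportional to $\gamma(x')^\zeta e^{-\mathcal W(x')/s}dz$. By Lemma 3.3, as $s\to0$ this law concentrates on the compact set of minimizers of $\mathcal W$ in $\mathcal B(1)$. Along a subsequence, $x=s^{-h}x's^h$ therefore converges in law to $a=\gamma(x_*)$, where $x_*$ is a random minimizer.

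We claim that $a$ fixes $\eta$; compare the description of critical points in [Ri]. Let $Y\in\mathfrak g(1)$. For small $\varepsilon$ there is a unique $u_\varepsilon\in U$ with $e^{\varepsilon Y}x_*u_\varepsilon\in P$, and its derivative at $0$ is $-(\mathrm{Ad}(x_*^{-1})Y)_{\mathfrak u}$. The resulting curve lies in $\mathcal B(1)$. The derivative of $\mathcal W$ along it is $\langle\eta-\mathrm{Ad}(x_*)\eta,Y\rangle$, which must vanish. Hence $\mathrm{Ad}(a)\eta=\eta$.

The kernel $\mathcal K$ depends only on $\eta$ and $\zeta$. Let $B'$ be an isotropic motion from Example 4.3 with the same $\eta$ and $\zeta$, and with $f=\eta$. Put $\Lambda'=\mathrm{hw}(B')$. The law of $a$ is filtering for $B'$, and $\mathrm{hw}(aB'_t)=\tilde a\Lambda'_t$.

The differential equation for the $N$-part of $B'$ gives $t^hB'_tt^{-h}\to e^\eta$ almost surely as $t\to0$. Since $e^\eta\in\mathcal B$,
$$t^{-2h}\,\tilde a\Lambda'_t\longrightarrow\tilde a\,\mathrm{hw}(e^\eta).$$
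Thus $a$ is measurable with respect to $(\tilde a\Lambda'_s)_{0<s\le t}$. By (3.1), the conditional law of $B'_t$ given $a$ and $(\Lambda'_s)_{0<s\le t}$ is $\mathcal K(\Lambda'_t,\cdot)$.

For every neighbourhood $O$ of $1$, it follows that $\mathbb E[\mathcal K(\Lambda'_t,O^c)]=\mathbb P(B'_t\notin O)$. This tends to $0$ as $t\to0$. Suitable values of $\Lambda'_t$ therefore provide the sequence $\lambda_n$. ∎

*Proof of Theorem 4.2, given the cones.* By Lemma 6.1, the Dirac mass at $1$ is filtering for $B$. This is the assertion on the conditional law. Given $\mathcal F^\Lambda_s$, the element $B_s$ has law $\mathcal K(\Lambda_s,\cdot)$, and the later increments of $B$ are independent of the past. Proposition 5.1 now gives the Markov property and the generator. ∎

## 7. Positivity from the covariance

From now on $G$ is not assumed to be Θ-positive. Let $\mathcal R$ be the space of polynomial functions on $U$ vanishing at $1$. The algebra $\mathfrak l$ acts on $\mathcal R$ as in §2.2.

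### 7.1. Cocycles

**Lemma 7.1.** *Let $f\in\mathfrak n$, and let $\mathfrak l_1\subset\mathfrak l$ be a subalgebra containing the image of $Q$. Suppose that a linear map $\phi:\mathfrak l_1\to\mathcal R$ satisfies*
$$\phi_{[X,X']}=X\phi_{X'}-X'\phi_X,\qquad \phi_{QY}(u)=\langle Y,\mathrm{Ad}(u)f\rangle\quad(Y\in\mathfrak l).\tag{7.1}$$
*Then $f\in\mathfrak g(-1)$, and $\dim\mathfrak g_\alpha=1$ for every $\alpha\in\Theta$ with $f_\alpha\ne0$.*

*Proof.* Suppose that $f$ has a non-zero component $f'$ in $\mathfrak u_{-\beta}$, where $\beta$ is the lowest weight of $\mathfrak u_\beta$. We show that $\dim\mathfrak g_\beta=1$ and that $\beta$ has degree one.

The hypotheses are preserved when all the data are conjugated by $L$. By irreducibility, after a generic conjugation the component $y$ of $f'$ in $\mathfrak g_{-\beta}$ is non-zero.

**Step 1: an inequality.** Let $\mathcal U_\beta$ be the $\mathfrak z$-weight space of the enveloping algebra $\mathcal U(\mathfrak u)$ that contains $\mathfrak u_\beta$. It is a finite-dimensional semisimple $\mathfrak l$-module. For $\theta\in\mathcal U_\beta$, write $\theta\cdot g$ for the adjoint action on $g\in\mathfrak g$, and put $\phi_X(\theta)=(\theta\phi_X)(1)$. Then (7.1) becomes
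$$\phi_{[X',X]}(\theta)=\phi_{X'}([X,\theta])-\phi_X([X',\theta]),\qquad \phi_{QY}(\theta)=\langle Y,\theta\cdot f'\rangle.\tag{7.2}$$
The second identity shows that $\theta\cdot f'$ is orthogonal to $\ker Q$. So $\theta\cdot f'=QY$ for some $Y$. By (2.4),
$$\phi_{\theta\cdot f'}(\theta)=\langle Y,QY\rangle>0\quad\text{whenever }\theta\cdot f'\ne0.\tag{7.3}$$

Put $\mathfrak b=\mathfrak a+\mathfrak m+\mathfrak n_L$ and $X'=[y^T,f']$. This element lies in $\mathfrak l_1$ and in $|y|^2H_\beta+\mathfrak n_L$. Since $\beta$ is a lowest weight, the eigenvalues of $\mathrm{ad}X'$ on $\mathfrak b$ are non-negative.

Let $\theta\in\mathcal U_\beta$ be killed by $\mathfrak n_L$ and have $\mathfrak a$-weight $\nu$. The weights $\nu$ and $\beta$ are antidominant for $\mathfrak l$ and have the same non-zero restriction to $\mathfrak z$. So $\langle\nu,\beta\rangle>0$, and $[X',\theta]=c\theta$ with $c>0$.

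On $\mathfrak b\cap\mathfrak l_1$ consider the linear form $D(X)=c\phi_X(\theta)-\phi_{X'}([X,\theta])$. Since $[X',X]\in\mathfrak n_L$ kills $\theta$, (7.2) gives $D([X',X])=-cD(X)$. The operator $\mathrm{ad}X'+c$ is invertible on $\mathfrak b\cap\mathfrak l_1$, so $D=0$. Together with (7.3), this yields
$$\phi_{X'}([\theta\cdot f',\theta])>0\quad\text{whenever }0\ne\theta\cdot f'\in\mathfrak b.\tag{7.4}$$

**Step 2: multiplicity one.** Write the form $\phi_{X'}$ on $\mathfrak g_\beta$ as $\langle y',\cdot\rangle$ with $y'\in\mathfrak g_{-\beta}$. Apply (7.4) to a non-zero $\theta=v\in\mathfrak g_\beta$. Since $[v,f']\in[v,y]+\mathfrak n_L$, we get
$$\langle[v,y],[v,y']\rangle>0.\tag{7.5}$$
Write $y'=sy+y''$ with $\langle y^T,y''\rangle=0$. The choice $v=y^T$ gives $s>0$.

Suppose that $\dim\mathfrak g_\beta\ge2$. Choose $v\ne0$ with $\langle v,y\rangle=0$ and $y''\in\mathbb Rv^T$. By (2.1), $[v,y]\in\mathfrak m$ and $[v,y'']\in\mathfrak a$. The left side of (7.5) is then $s\langle[v,y],[v,y]\rangle\le0$, a contradiction. So $\mathfrak g_{-\beta}=\mathbb Ry$, and $\mathfrak m$ acts trivially on this line.

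**Step 3: degree one.** Suppose that $\beta$ has degree at least two. Let $\mathcal T\subset\mathcal U_\beta$ be an $\mathfrak l$-stable complement to the annihilator of $\mathfrak u_{-\beta}$. Order weights by their values at a generic point of the positive chamber. Let $\nu$ be the smallest weight of $\mathcal T$. Then $\nu\le\beta$, and $\mathfrak n_L$ kills $\mathcal T_\nu$. We claim that some non-zero $\theta\in\mathcal T_\nu$ satisfies
$$\theta\cdot\mathfrak u_{-\beta}\subset\mathfrak b,\qquad[\theta\cdot\mathfrak u_{-\beta},\theta]=0.\tag{7.6}$$

If $\nu<\beta$, then $\theta\cdot\mathfrak u_{-\beta}\subset\mathfrak n_L$ for every $\theta\in\mathcal T_\nu$, and (7.6) holds.

If $\nu=\beta$, then $\theta\cdot\mathfrak u_{-\beta}\subset\mathbb R\,j(\theta)+\mathfrak n_L$, where $j(\theta)=\theta\cdot y\in\mathfrak a+\mathfrak m$. Any non-zero element of $\ker j$ satisfies (7.6). So assume that $j$ is injective on $\mathcal T_\beta$.

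The image of $j$ has dimension at least two. To see this, choose a root $\delta$ of degree one with $[\mathfrak g_\delta,\mathfrak g_{\beta-\delta}]\ne0$. There is then $v\in\mathfrak g_{\beta-\delta}$ with $[v,y]\ne0$. The image of $j$ contains $H_\beta$ and $[\mathfrak g_\delta,[v,y]]$. By (2.1), the latter space contains $H_\delta$ and has dimension $\dim\mathfrak g_\delta$. Either $H_\delta$ and $H_\beta$ are independent, or $\beta=2\delta$, in which case $\dim\mathfrak g_\delta\ge2$.

We can therefore choose $\theta\ne0$ with $Y=j(\theta)$ orthogonal to $H_\beta$. Then $[Y,y]=0$, so $j([Y,\theta])=[Y,Y]=0$. Hence $[Y,\theta]=0$, which proves the claim.

After a generic conjugation of the data, both $y$ and $\theta\cdot f'$ are non-zero. Then (7.6) contradicts (7.4). ∎

### 7.2. Invariant cones

**Proposition 7.2.** *If $\mathcal D$ is admissible and satisfies (H), then $G$ is Θ-positive. The cones can be chosen so that $\eta\in\mathring{\mathcal C}^T$ and $f\in\mathcal C^T$.*

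*Proof.* Fix $\alpha\in\Theta$. Lemma 7.1 applies with $\mathfrak l_1=\mathfrak l$ and $\phi_X=-\langle[X,\eta],u^{(1)}\rangle$. So $\mathfrak g_\alpha=\mathbb Re_\alpha$. For $\ell\in L$ put
$$v=\mathrm{Ad}(\ell)e_\alpha,\qquad a(\ell)=\langle v,f\rangle,\qquad b(\ell)=\langle v,\eta\rangle .$$
Since $[e_\alpha,g]\in\langle e_\alpha,g\rangle H_\alpha+\mathfrak n_L$ for $g\in\mathfrak g(-1)$, we have $\langle[v,f],[v,\eta]\rangle=\langle\alpha,\alpha\rangle ab$. By (A1) and (2.4),
$$|[v,f]|^2\le C\,ab .$$
Moreover $a=\langle h,[v,f]\rangle$. Consequently $ab\ge0$, $|a|\le C|b|$ and $|[v,f]|\le C|b|$.

Write $\partial_Xb(\ell)=\frac d{ds}b(e^{sX}\ell)|_{s=0}$. Then $\partial_{QY}b=\langle Y,[v,f]\rangle$, so $|\partial_{X_i}b|\le C|b|$ for $i\ge1$. By Gronwall's lemma, $|b(e^{sX_i}\ell)|\le C|b(\ell)|$ for $|s|\le1$. These functions of $s$ lie in a finite-dimensional space independent of $\ell$. By equivalence of norms, $|\partial_{X_i}^2b|\le C|b|$.

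Pairing (A2) with $v$ gives
$$\partial_\mu b=\tfrac12\sum_{i\ge1}\partial_{X_i}^2b+\alpha(\zeta)a .$$
So $|\partial_\mu b|\le C|b|$ as well. The zero set of $b$ is therefore invariant under left multiplication by all the $e^{sX_i}$ and $e^{s\mu}$. By (H), these elements generate $L$.

The zero set is not all of $L$, because $f_\alpha\ne0$ implies $a\not\equiv0$. Hence it is empty. Choose the sign of $e_\alpha$ so that $b>0$; then $a\ge0$.

By the Iwasawa decomposition of $L$, the orbit $\mathrm{Ad}(L)e_\alpha$ consists of the positive multiples of a compact set, on which $\eta$ is positive. The convex cone $\mathcal C_\alpha$ that it generates is closed and invariant, and contains no line. Moreover $\eta>0$ and $f\ge0$ on $\mathcal C_\alpha\setminus\{0\}$. Theorem 2.1(a) completes the proof. ∎

This completes the proof of Theorem 4.2. In view of Example 4.3, the only part of Theorem 4.1 left to prove is that the Markov property implies admissibility.

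## 8. The Markov property implies admissibility

Let $X_0,\dots,X_d\in\mathfrak p$ satisfy (H), and assume that $\Lambda$ is Markov. We use the coordinates $(\lambda,u)$ on $\tilde P\cap\Omega$.

The factorization of $\mathrm{Ad}(\bar w^{-1}x)$ is a block LU decomposition whose leading block minors depend only on $\lambda$. So, for a compact set $K\subset\tilde L$, the set $\{x\in\tilde P:\mathrm{hw}(x)\in K\}$ is closed in $\tilde P$, and $\|u\|\le C\|x\|^k$ on it.

### 8.1. Smoothness of conditional moments

**Lemma 8.1.** *For every polynomial $R$ on $U$, the measure $\mathbb E[R(u(B_t));\Lambda_t\in d\lambda]$ has a density $q_R(t,\lambda)$ that is smooth on $(0,\infty)\times\tilde L$.*

*Proof.* Take the density $p$ with respect to the right Haar measure $dn\,d\ell$, and extend it by zero to $\tilde P$. It solves a hypoelliptic equation which is invariant under time shifts and left translations.

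By the closed graph theorem, the derivatives of a solution at a point are bounded by its $L^1$ norm on a fixed neighbourhood. Fix a relatively compact neighbourhood $O$ of $1$. For every left-invariant differential operator $Z$ in $(t,x)$, translation gives
$$|Zp(t,x)|\le C\int_{t-\varepsilon}^{t+\varepsilon}\!\int_Op(s,xy)\,dy\,ds\le C\|x\|^k\sup_{|s-t|\le\varepsilon}\mathbb P(B_s\in xO).$$
The process $\mathrm{Ad}(B_s)$ solves a linear equation, so it has moments of all orders. Hence $Zp$ decays faster than any power of $\|x\|$, locally uniformly in $t$.

Finally,
$$q_R(t,\lambda)=\int_{N\cap\Omega}(Rp)\big(t,\,n\,\mathrm{hw}(n)^{-1}\lambda\big)\,dn .$$
For $\lambda$ in a compact set, $\|n\|$ and $\|u\|$ are polynomially bounded in $\|x\|$. We may therefore differentiate under the integral sign. ∎

### 8.2. An algebra of operators

Let $\mathcal S$ be the span of the functions $F(t,\lambda)R(u)$, with $F\in C_c^\infty((0,\infty)\times\tilde L)$ and $R$ a polynomial. Extended by zero outside $\Omega$, these functions are smooth on $(0,\infty)\times\tilde P$ and have polynomial growth. By (2.2), $\mathcal S$ is stable under $\partial_t$ and under $\mathfrak p$. Define
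$$\mathcal A=\{\varphi\in\mathcal S:\ \mathbb E[\varphi(t,B_t)\mid\mathcal F^\Lambda_t]=\mathbb E[\varphi(t,B_t)\mid\Lambda_t]\text{ for all }t>0\},$$
$$\mathcal N=\{\varphi\in\mathcal S:\ \mathbb E[\varphi(t,B_t)\mid\mathcal F^\Lambda_t]=0\text{ for all }t>0\}.$$
Let $\mathcal E$ be the algebra of linear operators on $\mathcal S$ that preserve both $\mathcal A$ and $\mathcal N$. It contains multiplication by every smooth function of $(t,\lambda)$.

**Lemma 8.2.** *The operator $\partial_t+\mathcal D$ belongs to $\mathcal E$. If multiplication by a polynomial $R(u)$ belongs to $\mathcal E$, then $R$ is constant.*

*Proof.* By Dynkin's formula, with the limit taken in $L^1$,
$$\mathbb E[(\partial_t+\mathcal D)\varphi(s,B_s)\mid\mathcal F_s^\Lambda]=\lim_{t\downarrow s}\frac{\mathbb E[\varphi(t,B_t)-\varphi(s,B_s)\mid\mathcal F^\Lambda_s]}{t-s}.$$
Condition the first term of the numerator on $\mathcal F^\Lambda_t$. If $\varphi\in\mathcal N$, the numerator vanishes. If $\varphi\in\mathcal A$, the Markov property makes it a function of $\Lambda_s$. This proves the first assertion.

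Now let $R\in\mathcal E$, and let $F\ge0$ be a compactly supported smooth function of $(t,\lambda)$. Since $F\in\mathcal A$, we have $FR\in\mathcal A$. By Lemma 8.1, $F(q_1R-q_R)\in\mathcal N$. Multiplication by $q_1R-q_R$ belongs to $\mathcal E$, so
$$F\,(q_1R-q_R)^2\in\mathcal N .$$
Taking expectations shows that $R(u(B_t))$ is almost surely a function of $\Lambda_t$. The pair $(\Lambda_t,u(B_t))$ has a density. So $R$ is constant on a set of positive measure, hence constant. ∎

### 8.3. End of the proof of Theorem 4.1

For $Y\in\mathfrak l$, write the one-form $\langle Y,\lambda^{-1}d\lambda\rangle$ as a finite sum $\sum_jG_j\,dF_j$, with $F_j$ and $G_j$ smooth on $\tilde L$. For a function $F(\lambda)$,
$$[\partial_t+\mathcal D,F]=\sum_{i\ge1}(X_iF)X_i+\mathcal DF .$$

**Step 1: the noise lies in $\mathfrak l$.** By (2.2), the algebra $\mathcal E$ contains
$$\sum_{j,k}G_jG_k\big[[\partial_t+\mathcal D,F_j],F_k\big]=\sum_{i\ge1}\langle Y,\mathrm{Ad}(u)X_i\rangle^2 .$$
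By Lemma 8.2 this polynomial is constant. So each polynomial $\langle\mathrm{Ad}(u^{-1})Y,X_i\rangle$ is bounded, hence constant. Take $Y=h$. Since $\mathrm{Ad}(U)h=h+\mathfrak u$, the vector $X_i$ is orthogonal to $\mathfrak u$. Therefore $X_i\in\mathfrak l$ for $i\ge1$.

**Step 2: the drift has degree $-1$.** Write $X_0=\mu+f$ with $\mu\in\mathfrak l$ and $f\in\mathfrak n$. Up to a function of $\lambda$, the operator $\sum_jG_j[\partial_t+\mathcal D,F_j]$ equals
$$QY+\langle Y,\mathrm{Ad}(u)f\rangle .$$
So this operator belongs to $\mathcal E$.

Let $\mathfrak l_1$ be the set of $X\in\mathfrak l$ such that $X+\phi_X\in\mathcal E$ for some $\phi_X\in\mathcal R$. By Lemma 8.2, $\phi_X$ is unique. Taking commutators shows that $\mathfrak l_1$ is a subalgebra and that (7.1) holds. By Lemma 7.1, $f\in\mathfrak g(-1)$ and $\dim\mathfrak g_\alpha=1$ for all $\alpha\in\Theta$.

**Step 3: extension of the cocycle to $\mathfrak p$.** The map $x\mapsto\bar w^{-1}z\bar w\lambda$ is an open embedding of $\tilde P\cap\Omega$ into $\tilde P$. For $Z\in\mathfrak p$, let $\hat Z$ be the pullback of the left-invariant field $Z$ under this map. Then $Z\mapsto\hat Z$ is a Lie algebra homomorphism. By (2.2),
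$$\hat X=X\quad(X\in\mathfrak l),\qquad \hat g=g-[u^{(1)},g]\quad(g\in\mathfrak g(-1)).$$
In the second formula, $[u^{(1)},g]\in\mathfrak l$ is read as a vector field with coefficients depending on $u$. These fields generate all the $\hat Z$, which therefore preserve $\mathcal S$ and $\mathcal R$.

Grade $\mathcal R$ so that $h$ acts by $-k$ in degree $k$. The elements of degree one are the linear forms in $u^{(1)}$. For $g\in\mathfrak n$, the field $\hat g$ raises degrees.

The second identity in (7.1) says that $\sum_{i\ge1}\phi_{X_i}X_i=[u^{(1)},f]$. Hence $\mathcal E$ contains
$$\partial_t+\mathcal D-\tfrac12\sum_{i\ge1}(X_i+\phi_{X_i})^2=\partial_t+\hat X_0+\Psi,\qquad \Psi=-\tfrac12\sum_{i\ge1}\big(X_i\phi_{X_i}+\phi_{X_i}^2\big).\tag{8.1}$$

Consider the set of $Z\in\mathfrak p$ such that $\hat Z+\phi_Z\in\mathcal E$ for some $\phi_Z\in\mathcal R$. It is a subalgebra containing $X_1,\dots,X_d$. Commutators with (8.1) show that it is stable under $\mathrm{ad}X_0$. By (H), it is all of $\mathfrak p$. By Lemma 8.2, $\phi_Z$ is unique and linear in $Z$, and
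$$\phi_{[Z,Z']}=\hat Z\phi_{Z'}-\hat Z'\phi_Z.\tag{8.2}$$

Subtracting $\hat X_0+\phi_{X_0}$ from (8.1), we get $\partial_t+\Psi-\phi_{X_0}\in\mathcal E$. Its commutator with $h+\phi_h$ shows that the polynomial $h(\Psi-\phi_{X_0})\in\mathcal R$ belongs to $\mathcal E$, so it vanishes. Since $h$ is injective on $\mathcal R$, we conclude that $\Psi=\phi_{X_0}$.

**Step 4: the two equations.** Write the degree one part of $\phi_Z$ as $-\langle\kappa(Z),u^{(1)}\rangle$, with $\kappa(Z)\in\mathfrak g(-1)$. By (8.2) and (2.3),
$$\kappa([Z,Z'])=[Z_{\mathfrak l},\kappa(Z')]-[Z'_{\mathfrak l},\kappa(Z)].$$

Take $Z=h$ and $Z'=X\in\mathfrak l$. We obtain $\kappa(X)=[X,\eta]$ with $\eta=-\kappa(h)$. By (7.1), $\kappa(QY)=[Y,f]$. This is (A1).

Take next $Z\in\mathfrak l$ and $Z'\in\mathfrak g(-1)$. We see that the restriction of $\kappa$ to $\mathfrak g(-1)$ commutes with $\mathfrak l$. It preserves each line $\mathfrak g_{-\alpha}$, and this line generates $\mathfrak u_{-\alpha}$. So it is scalar on each $\mathfrak u_{-\alpha}$, and equals $-\mathrm{ad}\,\zeta$ for some $\zeta\in\mathfrak z$. The degree one part of the identity $\phi_{X_0}=\Psi$ now reads
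$$[\mu,\eta]-[\zeta,f]=-\tfrac12\sum_{i\ge1}[X_i,[X_i,\eta]].$$
This is (A2). So $\mathcal D$ is admissible. ∎
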